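\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}[section]
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fE}{\mathfrak{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[The equidistribution principle for the Stokes problem]
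{The equidistribution principle and optimal remeshing with coarsening for the Stokes problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the equidistribution principle for the nonconforming linear element approximation of the Stokes problem in any dimension. If the computed error indicators on a shape-regular mesh are roughly equal, then, up to a constant factor, no shape-regular mesh reaches the same accuracy with fewer elements. The result is not asymptotic, and it does not matter how the mesh was made. We then analyze the Zienkiewicz--Zhu iteration, which refines and coarsens by a local size formula and generates every mesh from scratch. From any initial mesh, it meets the tolerance with a quasi-minimal number of elements after logarithmically many steps. The proofs rest on a comparison of unrelated meshes and on a localization of the indicators in space and scale. Both results also hold for the Taylor--Hood elements of every degree.
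\end{abstract}
\maketitle

\section{Introduction}

An adaptive finite element method chooses its mesh from computed error indicators, and the basic question is whether this mesh is nearly the best one. For the Poisson equation and newest vertex bisection the answer is positive \cite{BDD,DKS,St07}. Optimal rates were recently obtained for every bulk parameter \cite{DS} and for plain maximum marking \cite{Li}. For the Stokes problem, Hu and Xu \cite{HX} proved optimal rates for the nonconforming linear element; see also \cite{BM,CPR}. Kreuzer and Schedensack \cite{KS} proved instance optimality of a modified method in two dimensions, and Feischl \cite{Fe} treated the Taylor--Hood elements. In these works all meshes descend from one initial triangulation, and the method is compared only with other descendants.

Much of computational practice rests on an older idea, the \emph{equidistribution principle}: a mesh is nearly optimal when its error indicators are nearly equal. Babu\v{s}ka and Rheinboldt \cite{BR} justified it asymptotically in one dimension; see \cite{BV,He,KoSt} for related one-dimensional results. In several dimensions the known justifications concern the interpolation error of a given function \cite{CSX,HR,Mi}. The standard algorithm built on the principle is that of Zienkiewicz and Zhu \cite{ZZ}. It decreases the mesh size where the indicator is above a target, increases it elsewhere, and hands the new sizes to a mesh generator. In more than one dimension, we know of no published proof of the principle for computed indicators, or of the convergence of this iteration.

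The purpose of this paper is to prove both for the Stokes problem. Let $\eta(K)$ be the residual indicators on a shape-regular mesh with $n$ elements, and let the error include the data oscillation, as in \cite{HX}.
\begin{enumerate}
\item Suppose that $\max_K\eta(K)^2\le An^{-1}\sum_K\eta(K)^2$. Then every shape-regular mesh whose error is at most $A$ times as large has at least $n/C$ elements (Theorem \ref{thm:equi}). The constant $C$ depends only on $A$, the domain and the shape regularity.
\item Let the Zienkiewicz--Zhu iteration be run with limited size changes, and with no or mild coarsening while the tolerance $\epsilon$ is violated. After logarithmically many steps, every iterate has error at most $C\epsilon$, and at most $C$ times as many elements as any shape-regular mesh with error $\epsilon$ (Theorems \ref{thm:conv} and \ref{thm:opt}).
\end{enumerate}
The first statement is a certificate of optimality that can be read off from one solve. The second holds for any generator that respects the requested sizes up to a constant factor. In both, the competing meshes have arbitrary vertices and connectivity. We do not treat anisotropic meshes or inexact solves, and the constants are not explicit.

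Two difficulties have to be overcome. First, unrelated meshes have no overlay of controlled size, so the usual quasi-orthogonality and discrete reliability are not available. We replace them by a bound for the local approximation errors of one mesh in terms of the estimator of any other mesh. Second, an indicator can be large only because of pollution from elsewhere. An iteration with coarsening might then keep useless elements forever. We show that the indicators on any set of elements are controlled by the approximation errors on elements that are close in both position and size, up to an algebraically small remainder. For this we use the conservative property of the element, which is also the key to \cite{HX}. It allows us to approximate the discrete Stokes projection by polynomials in the continuous Stokes projection and the elementwise mean.

The closest earlier result is the estimator concentration of Diening and Storn \cite{DS}. They derive it from fractional Sobolev stability, for the Poisson equation and a pair of nested bisection meshes. Our estimate \eqref{eq:conc} is a counterpart for unrelated meshes which also says where the estimator concentrates. Deriving decay from polynomial approximation goes back to \cite{DMS} and was used for the $L^2$ projection in \cite{BY}. Our notion of locality is modelled on the local estimates of \cite{DGS,NS}.

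Section 2 describes the discretization and the iteration. Section 3 compares unrelated meshes, and Section 4 localizes the indicators. Convergence is proved in Section 5. Section 6 contains the equidistribution principle and the optimality of the iteration. The Taylor--Hood elements are treated in Appendix A.

\section{The nonconforming linear element and the remeshing iteration}

Let $\Om\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz polytope. We scale the diameter of $\Om$ and the viscosity to one. The norm of $L^2(G)$ is $\|\cdot\|_G$, and $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $G=\Om$.

Put $h_K:=|K|^{1/d}$. We fix $\kappa$ and denote by $\bT$ the set of \emph{all} conforming simplicial triangulations of $\Om$ with $\diam K\le\kappa h_K$ for every element $K$. For $\cT\in\bT$, the function $h_\cT$ equals $h_K$ on $K$, and $\omega_K$ is the union of the elements that touch $K$. For quantities $x_K$ attached to elements we write $x(\cM):=(\sum_{K\in\cM}x_K^2)^{1/2}$.

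The constants in $\lesssim$ and $\approx$ depend on $\Om$, $\kappa$ and, where these occur, the parameters of the algorithm. They never depend on the data, the meshes or the tolerance. The letter $\alpha$ denotes a positive exponent depending on $\Om$ and $\kappa$, which we decrease finitely many times.

Since $\Om$ is Lipschitz, the elements around a vertex are connected through faces. Hence touching elements have comparable sizes, the patches $\omega_K$ overlap finitely, and $h_\cT$ is comparable to a continuous piecewise linear function with bounded gradient. As $\Om$ is quasiconvex, it follows that
\begin{equation}\label{eq:lip}
h_\cT(x)\lesssim h_\cT(y)+|x-y|\quad\text{for a.e. }x,y\in\Om.
\end{equation}
Note also that $\#\cT=\int_\Om h_\cT^{-d}\,dx$.

\subsection{The Stokes problem and its discretization}
For $g\in L^2(\Om)^d$, let $(u,p)\in H^1_0(\Om)^d\times L^2_0(\Om)$ solve
\[
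(\sigma,\na v)=(g,v)\ \text{ for all }v\in H^1_0(\Om)^d,\qquad \dv u=0,\qquad \sigma:=\na u+p\id.
\]
Let $V_\cT$ be the space of piecewise linear vector fields whose jumps have mean zero on every face \cite{CR}. On a boundary face, the jump $[\cdot]$ means the trace. Let $Q_\cT\subset L^2_0(\Om)$ consist of the piecewise constants, and let $\na_\cT$ and $\dv_\cT$ act elementwise. The discrete solution $(u_\cT,p_\cT)\in V_\cT\times Q_\cT$ satisfies
\begin{equation}\label{eq:disc}
(\sigma_\cT,\na_\cT v)=(g,v)\ \text{ for all }v\in V_\cT,\qquad \dv_\cT u_\cT=0,
\end{equation}
where $\sigma_\cT:=\na_\cT u_\cT+p_\cT\id$.

Let $\Pi$ be the elementwise mean, and let $I_\cT$ be the interpolation into $V_\cT$ that preserves the face means. The conservative property reads
\begin{equation}\label{eq:cons}
\na_\cT I_\cT v=\Pi\na v,\qquad \|v-I_\cT v\|_K\lesssim h_K\|\na v\|_K\qquad\text{for }v\in H^1_0(\Om)^d.
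\end{equation}
Write $[\na_\cT v]_{\tan}$ for the tangential derivative of $[v]$. The trace, Poincar\'e and inverse inequalities give, for $v\in V_\cT$, $w\in H^1_0(\Om)^d$ and a face $F$ of $K$,
\begin{equation}\label{eq:jump}
h_K^{1/2}\|[\na_\cT v]_{\tan}\|_F\lesssim\|\na_\cT(v-w)\|_{\omega_K}.
\end{equation}

We also need a divergence-free companion of $v\in V_\cT$ with $\dv_\cT v=0$; compare \cite{VZ}. Average $v$ at the interior vertices and take the value zero at the boundary vertices. Restore the face means with face bubbles. The divergence of the result has mean zero on each $K$, and we remove it by solving a divergence equation in $H^1_0(K)^d$. This gives $Ev\in H^1_0(\Om)^d$ with $\dv Ev=0$ and $I_\cT Ev=v$. Since $[v]$ vanishes at the barycenter of each face, scaling shows that
\begin{equation}\label{eq:E}
h_K^{-2}\|v-Ev\|_K^2+\|\na_\cT(v-Ev)\|_K^2\lesssim\sum_{F\cap K\neq\emptyset}h_K\|[\na_\cT v]_{\tan}\|_F^2 .
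\end{equation}

\subsection{The a posteriori error estimate}
The indicators and the total error are
\begin{align*}
\eta_\cT(K)^2&:=h_K^2\|g\|_K^2+\sum_{F\subset\partial K}h_K\|[\na_\cT u_\cT]_{\tan}\|_F^2,\\
\fE(\cT)^2&:=\|\na_\cT(u-u_\cT)\|^2+\|p-p_\cT\|^2+\|h_\cT(g-\Pi g)\|^2 .
\end{align*}
We abbreviate $\eta(\cT):=\eta_\cT(\cT)$. The following lemma is well known \cite{DDP,HX}.

\begin{lemma}\label{lem:apost}
For every $\cT\in\bT$ we have $\eta(\cT)\approx\fE(\cT)\lesssim\|g\|$.
\end{lemma}
\begin{proof}
By \eqref{eq:disc} and \eqref{eq:cons}, $(\sigma-\sigma_\cT,\na v)=(g,v-I_\cT v)\lesssim\eta(\cT)\|\na v\|$ for $v\in H^1_0(\Om)^d$. The choice $v=u-Eu_\cT$ and \eqref{eq:E} bound the velocity error, and the continuous inf-sup condition then bounds the pressure error. The converse follows from \eqref{eq:jump} and element bubbles. The last bound follows from $\|\na_\cT u_\cT\|\lesssim\|g\|$.
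\end{proof}

\subsection{The remeshing iteration}
Fix a gradation parameter $L>0$. A \emph{size function} is an $L$-Lipschitz function $H:\overline\Om\to(0,1]$. A \emph{mesh generator} is any procedure that, given $H$, returns some $\cT\in\bT$ with
\begin{equation}\label{eq:gen}
C_{\rm gen}^{-1}H\le h_\cT\le C_{\rm gen}H\quad\text{a.e. in }\Om .
\end{equation}
Nothing else is assumed, and the meshes from different calls need not be related. Generators exist for suitable $\kappa$ and $C_{\rm gen}$. For example, one can bisect a fixed macro triangulation until $h_K\le\min_KH$. The lower bound in \eqref{eq:gen} then follows from the level and distance estimates for the closure in \cite{St08}.

The iteration uses a tolerance $\epsilon>0$, a safety factor $0<\vartheta<1$, an exponent $\gamma>0$, a refinement limit $\Lambda>1$, and coarsening limits $\zeta>1$ and $1\le\zeta'\le\zeta$.

\begin{algorithm}\label{alg}
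Let $H_0$ be any size function. For $k=0,1,2,\dots$:
\begin{enumerate}
\item Generate $\cT_k$ from $H_k$ and put $n_k:=\#\cT_k$.
\item Solve \eqref{eq:disc} on $\cT_k$. Compute $\eta_k(K):=\eta_{\cT_k}(K)$ and $\eta_k:=\eta(\cT_k)$.
\item Put $t_k:=\vartheta\epsilon/\sqrt{n_k}$. Put $\zeta_k:=\zeta$ if $\eta_k\le\epsilon$, and $\zeta_k:=\zeta'$ otherwise. For $K\in\cT_k$ set, with $t_k/0:=\infty$,
\[
f_K:=\min\big\{\zeta_k,\ \max\{\Lambda^{-1},(t_k/\eta_k(K))^\gamma\}\big\}.
\]
\item Let $H_{k+1}$ be the largest size function with $H_{k+1}\le f_KH_k$ on every $K\in\cT_k$, that is,
\[
H_{k+1}(x)=\min\Big\{1,\ \min_{K\in\cT_k}\min_{y\in K}\big(f_KH_k(y)+L|x-y|\big)\Big\}.
\]
\end{enumerate}
\end{algorithm}

Step (3) is the size formula of \cite{ZZ} with limiters, and step (4) is the usual gradation control. We apply $f_K$ to the requested size $H_k$ rather than to $h_K$, so that a bias of the generator does not accumulate. Clearly
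\begin{equation}\label{eq:step}
\Lambda^{-1}H_k\le H_{k+1}\le\zeta_kH_k .
\end{equation}

\section{The comparison of unrelated meshes}

In this section we show that the estimator of one mesh controls the local approximation errors of all finer meshes, whether they are nested or not. We start with uniform refinement.

Order the vertices of $\cT\in\bT$, and let $\cT^{(j)}$ be the Freudenthal subdivision of $\cT$ that cuts each edge into $2^j$ parts \cite{Bey}. These meshes are conforming and nested, and $h_{\cT^{(j)}}=2^{-j}h_\cT$. They are shape regular with $d\kappa$ in place of $\kappa$, so Section 2 applies to them.

\begin{lemma}\label{lem:unif}
We have $\eta(\cT^{(j)})\lesssim2^{-\alpha j}\eta(\cT)$ for all $\cT\in\bT$ and $j\ge0$.
\end{lemma}
\begin{proof}
In this proof the index $j$ refers to $\cT^{(j)}$, and gradients are piecewise. Put $e_j:=\|\na(u-u_j)\|$ and $\delta_j:=\|\na(u_{j+1}-u_j)\|$. Halving the weights and using an inverse estimate gives
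\begin{equation}\label{eq:red}
\eta_{j+1}\le2^{-1/2}\eta_j+C\delta_j .
\end{equation}
Next we use the quasi-orthogonality argument of \cite{HX}. The function $w:=I_{j+1}u-u_{j+1}$ is piecewise divergence free. Its face means on $\cT^{(j)}$ define $I_jw$, and $\na I_jw=\Pi_j\na w$. Therefore
\[
(\na(u-u_{j+1}),\na(u_{j+1}-u_j))=(\na w,\na u_{j+1})-(\na I_jw,\na u_j)=(g,w-I_jw).
\]
For $j\ge i$, the modulus of this term is $\lesssim\|h_jg\|\,e_{j+1}\lesssim2^{i-j}\eta_i\eta_{j+1}$. Hence $\delta_j^2\le e_j^2-e_{j+1}^2+C2^{i-j}\eta_i\eta_{j+1}$.

Let $X^2:=\sum_{j=i}^{l}\eta_j^2$. By \eqref{eq:red}, $X^2\lesssim\eta_i^2+\sum_{j=i}^{l-1}\delta_j^2\lesssim\eta_i^2+\eta_iX$. Thus $\sum_{j\ge i}\eta_j^2\lesssim\eta_i^2$ for every $i$, which implies geometric decay.
\end{proof}

We now consider families $\cK$ of elements that may come from different meshes in $\bT$. Repetitions are allowed, and each member keeps its own patch $\omega_K$. The family is \emph{$\ell$-sparse} if, for every $\rho>0$, almost every point lies in at most $\ell$ members with $\rho\le h_K<2\rho$. A single mesh is $1$-sparse. Comparing volumes shows that a ball of radius $R\rho$, $R\ge1$, contains at most $C(R)\ell$ members with $h_K\ge\rho/R$.

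For an element $K$ and a mesh $\cT\in\bT$, we define
\[
\beta_K^2:=\min_{c\in\R^{d\times d}}\|\na u-c\|_{\omega_K}^2+h_K^2\|g\|_{\omega_K}^2,\qquad
\nu_\cT(K):=h_K^{-1}\essinf_{\omega_K}h_\cT .
\]
The first quantity involves no discrete solution. The second measures how much finer $K$ is than $\cT$.

\begin{lemma}[Comparison]\label{lem:comp}
Let $\cT\in\bT$, and let $\cK$ be $\ell$-sparse with $\nu_\cT(K)\ge\nu>0$ for all $K\in\cK$. Then
\[
\beta(\cK)\le C(\nu)\,\ell^{1/2}\eta(\cT),\qquad\text{where }C(\nu)\lesssim\nu^{-\alpha}\text{ for }\nu\ge1 .
\]
In particular, $\beta(\cT)\lesssim\eta(\cT)$.
\end{lemma}
\begin{proof}
We first note that on any mesh the indicators control the whole jump $J:=[\na_\cT u_\cT]$ across an interior face $F=K'\cap K''$ with normal $n_F$:
\begin{equation}\label{eq:full}
h_{K'}^{1/2}\|J\|_F\lesssim\eta_\cT(K')+\eta_\cT(K'').
\end{equation}
Indeed, the tangential derivatives are part of the indicators. They also control $n_F\cdot Jn_F$, because $J$ is trace free. The tangential components of $Jn_F$ are those of $[\sigma_\cT]n_F$. Testing \eqref{eq:disc} with the basis functions of $F$ gives $h_{K'}^{1/2}\|[\sigma_\cT]n_F\|_F\lesssim h_{K'}\|g\|_{K'\cup K''}$. This proves \eqref{eq:full}.

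In the rest of the proof, constants may depend on $\min\{\nu,1\}$. For $K\in\cK$, let $j$ be the largest integer with $2^j\le\nu_\cT(K)$, or $j=0$ if $\nu_\cT(K)<1$. By \eqref{eq:lip}, the elements $K'\in\cT^{(j)}$ that meet the interior of $\omega_K$ satisfy $h_{K'}\approx h_K$, so their number is bounded. They are connected through faces, since the interior of $\omega_K$ is connected. Take for $c$ the value of $\na u_j$ on one of them and apply \eqref{eq:full} along chains of faces. This gives
\[
\beta_K^2\lesssim\sum_{K'}\big(\|\na(u-u_j)\|_{K'}^2+\eta_{\cT^{(j)}}(K')^2\big).
\]
By sparsity, each $K'\in\cT^{(j)}$ is used for at most $C\ell$ members $K$. Lemma \ref{lem:apost} now yields
\[
\beta(\cK)^2\lesssim\ell\sum_{j\ge0,\ 2^{j+1}>\nu}\eta(\cT^{(j)})^2,
\]
and Lemma \ref{lem:unif} completes the proof.
\end{proof}

\section{The localization of the indicators}

Fix $\cT\in\bT$. For $\cM\subset\cT$ and $R\ge1$, we define a neighborhood in space and scale. Let $N_R(\cM)$ be the set of all $K'\in\cT$ for which some $K\in\cM$ satisfies
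\[
\max\{h_K,h_{K'},\dist(K,K')\}\le R\min\{h_K,h_{K'}\}.
\]
Our aim is to bound $\eta_\cT(\cM)$ by $\beta(N_R(\cM))$ and a small remainder.

In Lemmas \ref{lem:frac}--\ref{lem:decay}, functions may have any fixed number of components, and $\Pi$ may be the $L^2$ projection onto piecewise polynomials of any fixed degree. Define $O_K\tau\in L^2(\omega_K)$ as the restriction of $\Pi\tau$ to $\omega_K$, from which we subtract its mean if $K$ does not touch $\partial\Om$. Put
\[
|\tau|_K:=\|O_K\tau\|_{\omega_K},\qquad |\tau|_\cM^2:=\sum_{K\in\cM}|\tau|_K^2 .
\]
Then $|\tau|_\cT\lesssim\|\tau\|$. For $v\in V_\cT$, the right-hand side of \eqref{eq:E} is $\lesssim|\na_\cT v|_K^2$.

We use the following regularity result for Lipschitz domains \cite{MW}. There is $0<s<1/2$ such that the Stokes velocity $z$ with force $f\in H^{s-1}(\Om)^d$ and zero boundary values satisfies $\|z\|_{H^{1+s}(\Om)}\lesssim\|f\|_{H^{s-1}(\Om)}$. We fix such an $s$. From now on, $\|\tau\|_{H^{\pm s}}$ is the $H^{\pm s}(\R^d)$ norm of the extension by zero. Since $s<1/2$, multiplication by $1_\Om$ is bounded on $H^s(\R^d)$ \cite{Gr}. So $\|\cdot\|_{H^s}$ is equivalent to the norm of $H^s(\Om)$, and a self-adjoint operator on $L^2(\Om)$ that is bounded in $H^s$ is also bounded in $H^{-s}$.

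\begin{lemma}\label{lem:frac}
For all $\tau$ and all $w$ in the range of $\Pi$,
\begin{gather}
\|w\|_{H^s}\lesssim\|h_\cT^{-s}w\|,\qquad \|h_\cT^s\Pi\tau\|\lesssim\|\tau\|_{H^{-s}},\label{eq:inv}\\
\|\Pi\tau\|_{H^s}^2+\sum_{K\in\cT}h_K^{-2s}|\tau|_K^2\lesssim\|\tau\|_{H^s}^2.\label{eq:osc}
\end{gather}
\end{lemma}
\begin{proof}
For any $w$, the part of the Slobodeckij integral with $x\in K$ and $y\notin K$ is bounded by $|w(x)|^2+|w(y)|^2$ in the numerator. By symmetry, these parts sum to at most $C\sum_K\int_K|w|^2\dist(x,\partial K)^{-2s}dx$. Hardy's inequality for $s<1/2$ \cite{Gr} and scaling give
\[
\|w\|_{H^s}^2\lesssim\sum_K\big(|w|_{H^s(K)}^2+h_K^{-2s}\|w\|_K^2\big).
\]
For piecewise polynomials this is the first bound in \eqref{eq:inv}. The second follows from it and $\|h_\cT^s\Pi\tau\|^2=(\tau,h_\cT^{2s}\Pi\tau)$. For $w=\tau-\Pi\tau$, the term of $K$ is $\lesssim|\tau|_{H^s(K)}^2$ by the Poincar\'e inequality. This bounds $\|\Pi\tau\|_{H^s}$. Finally,
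\[
|\tau|_K^2\lesssim h_K^{2s}\int_{\omega_K}\int_{\R^d}\frac{|\tau(x)-\tau(y)|^2}{|x-y|^{d+2s}}\,dy\,dx .
\]
To see this, restrict $y$ to $\omega_K$ if $K$ does not touch $\partial\Om$. Otherwise restrict $y$ to the part outside $\Om$ of a ball of radius $h_K$ centered in $K\cap\partial\Om$. That part has measure $\gtrsim h_K^d$, and $\tau$ vanishes there.
\end{proof}

For $G\subset\Om$, let $G^r:=\{x\in\Om:\dist(x,G)<r\}$. We call a linear operator $\cA$ on $L^2(\Om)$ \emph{$\mu$-local} if its norms in $H^{-s}$, $L^2$ and $H^s$ are at most $\mu$, and
\begin{equation}\label{eq:loc}
\|\cA\tau\|_G\le\mu\big(\|\tau\|_{G^r}+r^{-s/2}\|\tau\|^{1/2}\|\tau\|_{H^{-s}}^{1/2}\big)
\end{equation}
for all measurable $G$ and $0<r\le1$. We say \emph{local} if $\mu\lesssim1$. The sum of a $\mu_1$-local and a $\mu_2$-local operator is $(\mu_1+\mu_2)$-local. Applying \eqref{eq:loc} twice with $r/2$ shows that their product is $4\mu_1\mu_2$-local.

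Let $P$ be the $L^2$-orthogonal projection onto $\{\na z:z\in H^1_0(\Om)^d,\ \dv z=0\}$.

\begin{lemma}\label{lem:local}
The operators $\Pi$ and $P$ are local.
\end{lemma}
\begin{proof}
The bounds in $H^{\pm s}$ follow from \eqref{eq:osc}, the regularity result and self-adjointness. It remains to prove \eqref{eq:loc}.

The elements that meet $G$ and have diameter less than $r$ contribute at most $\|\tau\|_{G^r}$ to $\|\Pi\tau\|_G$. By \eqref{eq:inv}, the others contribute at most $\min\{\|\tau\|,Cr^{-s}\|\tau\|_{H^{-s}}\}$. This proves \eqref{eq:loc} for $\Pi$.

Now let $\na z=P\tau$, and extend $z$ by zero. There is a pressure $q$ such that $\chi:=\na z+q\id-\tau$ is orthogonal to $\na H^1_0(\Om)^d$ and $\|\chi\|\lesssim\|\tau\|$. Cover $G$ by balls $B$ of radius $r/4$ with centers in $G$, such that the balls $3B$ overlap finitely. Let $z_B$ be the mean of $z$ over $3B$. Put $c_B:=z_B$ if $2B\subset\Om$, and $c_B:=0$ otherwise. In the second case $z$ vanishes on a fixed fraction of $3B$. So in both cases $\|z-c_B\|_{2B}\lesssim\|z-z_B\|_{3B}$.

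Let $\psi$ be a cutoff function with $\psi=1$ on $B$, support in $2B$ and $|\na\psi|\lesssim1/r$. Testing $\chi$ with $\na(\psi^2(z-c_B))$ and using $\dv z=0$ gives
\[
\|\na z\|_B^2\lesssim\|\tau\|_{2B\cap\Om}^2+r^{-1}\|\chi\|_{2B\cap\Om}\|z-z_B\|_{3B}.
\]
By Plancherel's theorem,
\[
\sum_B\|z-z_B\|_{3B}^2\lesssim\sup_{|y|\le2r}\|z(\cdot+y)-z\|_{\R^d}^2\lesssim r^{2-2s}\|\na z\|_{H^{-s}}^2\lesssim r^{2-2s}\|\tau\|_{H^{-s}}^2 .
\]
Summing over $B$ yields $\|\na z\|_G^2\lesssim\|\tau\|_{G^r}^2+r^{-s}\|\tau\|\|\tau\|_{H^{-s}}$.
\end{proof}

\begin{lemma}[Decay]\label{lem:decay}
Let $\cA$ be self-adjoint and local, and let its nonzero spectrum have modulus $\gtrsim1$. Let $\cS$ be either the orthogonal projection onto the range of $\cA$ or the pseudoinverse of $\cA$. For $\cM\subset\cT$ and $a_K\in L^2(\omega_K)$, put
\[
\varphi:=\sum_{K\in\cM}O_K^*a_K,\qquad |a|^2:=\sum_{K\in\cM}\|a_K\|_{\omega_K}^2 .
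\]
Then $|\cS\varphi|_\cT\lesssim|a|$, and $|\cS\varphi|_{\cT\setminus N_R(\cM)}\lesssim R^{-\alpha}|a|$ for all $R\ge1$.
\end{lemma}
\begin{proof}
The first bound holds because $\|\varphi\|\lesssim|a|$. We may therefore assume that $R$ is large.

{\bf Step 1.} We show that every $\mu$-local operator $\cS'$ satisfies
\begin{equation}\label{eq:step1}
|\cS'\varphi|_{\cT\setminus N_R(\cM)}\lesssim\mu R^{-s/8}|a| .
\end{equation}
Say that $K$ has level $i$ if $2^{-i-1}<h_K\le2^{-i}$. Let $\cM_i$, $a_i$ and $\varphi_i$ be the parts of $\cM$, $a$ and $\varphi$ of level $i$. Let $\cF_j$ be the part of $\cT\setminus N_R(\cM)$ of level $j$. By Lemma \ref{lem:frac}, any set $\cF$ of elements of level $j$ satisfies $|\tau|_\cF\lesssim2^{\mp js}\|\tau\|_{H^{\pm s}}$. By duality, $\|\varphi_i\|_{H^{\pm s}}\lesssim2^{\pm is}|a_i|$. Hence
\[
|\cS'\varphi_i|_{\cF_j}\lesssim\mu2^{-s|i-j|}|a_i| .
\]

Suppose that $2^{|i-j|}\le\sqrt R$, and let $K\in\cM_i$ and $K'\in\cF_j$. The ratio of their sizes is at most $2\sqrt R$, so $\dist(K,K')>R\min\{h_K,h_{K'}\}$. For large $R$ it follows that
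\[
\dist(\omega_K,\omega_{K'})\ge\tfrac12R\min\{h_K,h_{K'}\}\ge\sqrt R\,2^{-i-2}=:r .
\]
Thus $\varphi_i$ vanishes on $G^r$, where $G$ is the union of the patches of $\cF_j$. Now \eqref{eq:loc} gives $|\cS'\varphi_i|_{\cF_j}\lesssim\mu R^{-s/4}|a_i|$. If $2^{|i-j|}>\sqrt R$, the same bound follows from the previous paragraph.

The geometric mean of the two bounds is $\mu R^{-s/8}2^{-s|i-j|/2}|a_i|$. Young's convolution inequality gives \eqref{eq:step1}.

{\bf Step 2.} Choose $\mu\lesssim1$ such that the nonzero spectrum of $\cA$ has modulus in $[1/\mu,\mu]$, and put $X:=1-\mu^{-2}\cA^2$. This operator is the identity on the kernel of $\cA$, and it has norm at most $1-\mu^{-4}$ on the range. Put $\cS_l:=1-X^l$ in the first case and $\cS_l:=\mu^{-2}\sum_{i<l}\cA X^i$ in the second. Then $\|\cS-\cS_l\|\lesssim(1-\mu^{-4})^l$, and $\cS_l$ is $C^l$-local for some $C\ge2$. By Step 1,
\[
|\cS\varphi|_{\cT\setminus N_R(\cM)}\lesssim\big((1-\mu^{-4})^l+C^lR^{-s/8}\big)|a| .
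\]
We take the largest $l$ with $C^l\le R^{s/16}$.
\end{proof}

\begin{theorem}[Localization]\label{thm:loc}
For all $\cT\in\bT$, $\cM\subset\cT$ and $R\ge1$,
\[
\eta_\cT(\cM)\lesssim\beta(N_R(\cM))+R^{-\alpha}\beta(\cT).
\]
\end{theorem}
\begin{proof}
Let $P_\cT$ be the orthogonal projection onto
\[
Z_\cT:=\{\na_\cT v:v\in V_\cT,\ \dv_\cT v=0\}.
\]
The operator $\cA:=\Pi P\Pi$ is self-adjoint and local. By \eqref{eq:cons}, its range lies in $Z_\cT$. For $\tau=\na_\cT v\in Z_\cT$,
\[
\|\tau\|^2=(\tau,\na Ev)=(P\tau,\na Ev)\lesssim\|P\tau\|\|\tau\| ,
\]
so that $(\cA\tau,\tau)=\|P\tau\|^2\gtrsim\|\tau\|^2$. Hence the range of $\cA$ is $Z_\cT$, and Lemma \ref{lem:decay} applies to $\cS=P_\cT$.

Put $w:=I_\cT u-u_\cT$, so that $\na_\cT w\in Z_\cT$. Let $\na_\cT v\in Z_\cT$. We have $(\na u,\na Ev)=(g,Ev)$ and $\Pi\na_\cT(v-Ev)=0$. As in the medius analysis \cite{Gu}, this and \eqref{eq:E} give
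\begin{equation}\label{eq:key}
\begin{split}
(\na_\cT w,\na_\cT v)&=(\na u-\Pi\na u,\na_\cT(v-Ev))+(g,Ev-v)\\
&\lesssim\sum_{K\in\cT}\beta_K|\na_\cT v|_K .
\end{split}
\end{equation}
Applying \eqref{eq:jump} to $I_\cT u$ and $u$ shows that $\eta_\cT(K)\lesssim\beta_K+|\na_\cT w|_K$. It therefore suffices to bound $|a|$ for $a_K:=O_K\na_\cT w$, $K\in\cM$. With $\varphi$ as in Lemma \ref{lem:decay}, we obtain from \eqref{eq:key} that
\[
|a|^2=(\na_\cT w,P_\cT\varphi)\lesssim\sum_{K\in\cT}\beta_K|P_\cT\varphi|_K\lesssim\big(\beta(N_R(\cM))+R^{-\alpha}\beta(\cT)\big)|a| .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor}
Let $\cT,\cT_*\in\bT$. If $h_\cT\le\lambda h_{\cT_*}$ a.e., then
\begin{equation}\label{eq:mon}
\eta(\cT)\le C(\lambda)\,\eta(\cT_*).
\end{equation}
For arbitrary $\cT,\cT_*$ and $\nu\ge1$, the set $\cF_\nu:=\{K\in\cT:\nu_{\cT_*}(K)\ge\nu\}$ satisfies
\begin{equation}\label{eq:conc}
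\eta_\cT(\cF_\nu)\lesssim\nu^{-\alpha}\big(\eta(\cT)+\eta(\cT_*)\big).
\end{equation}
\end{corollary}
\begin{proof}
Theorem \ref{thm:loc} with $\cM=\cT$ gives $\eta(\cT)\lesssim\beta(\cT)$, so \eqref{eq:mon} follows from Lemma \ref{lem:comp}.

For \eqref{eq:conc} we may assume that $\nu$ is large. Put $R:=\sqrt\nu$, and let $K\in\cF_\nu$ and $K'\in N_R(\{K\})$. By \eqref{eq:lip}, $\nu h_K\lesssim h_{\cT_*}+Rh_K$ on $\omega_{K'}$. Hence $h_{\cT_*}\gtrsim\nu h_K\ge\sqrt\nu\,h_{K'}$ there. Lemma \ref{lem:comp} gives $\beta(N_R(\cF_\nu))\lesssim\nu^{-\alpha/2}\eta(\cT_*)$ and $\beta(\cT)\lesssim\eta(\cT)$. We insert these bounds into Theorem \ref{thm:loc} and halve $\alpha$.
\end{proof}

By \eqref{eq:mon}, the total error is determined up to constant factors by the mesh size function alone.

\section{The convergence of the remeshing iteration}

The estimator is not monotone along Algorithm \ref{alg}. We show that it nevertheless decreases over a fixed number of steps as long as the tolerance is violated.

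\begin{theorem}\label{thm:conv}
There is $\zeta_0>1$, independent of $\zeta$, such that the following holds whenever $\zeta'\le\zeta_0$. There is a first index $k_1$ with $\eta_{k_1}\le\epsilon$, and
\[
k_1\lesssim1+\log(1+\|g\|/\epsilon).
\]
For all $k\ge k_1$ we have $\eta_k\lesssim\epsilon$. Moreover, there is $J'\lesssim1$ such that any $J'$ consecutive indices $k\ge k_1$ include one with $\eta_k\le\epsilon$.
\end{theorem}

The choice $\zeta'=1$ is always admissible, and then none of the parameters has to be small. The choice $\zeta'=\zeta\le\zeta_0$ gives the iteration that coarsens in the same way at every step.

\begin{proof}
Let $J$ be an integer to be chosen, and let $(\zeta')^J\le2$. Suppose that $\eta_j>\epsilon$ for $k\le j<k+J$. Until $J$ is fixed, all constants are independent of $J$ and $\zeta$. By \eqref{eq:step}, \eqref{eq:gen} and \eqref{eq:mon},
\begin{equation}\label{eq:win}
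H_l\le2H_j\quad\text{and}\quad\eta_l\lesssim\eta_j\qquad\text{for }k\le j\le l\le k+J .
\end{equation}
For $k\le j<k+J$, let $\cM_j:=\{K\in\cT_j:\eta_j(K)^2\ge\vartheta\epsilon^2/n_j\}$. Then $\eta_j(\cM_j)^2\ge(1-\vartheta)\eta_j^2$. On $\cM_j$ we have $f_K\le f_0:=\max\{\Lambda^{-1},\vartheta^{\gamma/2}\}<1$.

{\bf Step 1.} The disjoint union of the sets $\cM_j$ is $C$-sparse. Indeed, suppose that a point $x$ lies in elements of $\cM_{j_1},\dots,\cM_{j_m}$ with sizes in $[\rho,2\rho)$, where $j_1<\dots<j_m$. Then
\[
\rho\lesssim H_{j_m}(x)\le2f_0^{m-1}H_{j_1}(x)\lesssim f_0^{m-1}\rho ,
\]
so $m\lesssim1$.

It follows that the disjoint union of the sets $N_R(\cM_j)\subset\cT_j$ is $C(R)$-sparse. If $x$ lies in an element of $N_R(\cM_j)$ with size in $[\rho,2\rho)$, then $\cM_j$ has an element of size at least $\rho/R$ inside the ball of radius $CR\rho$ around $x$. By the sparsity just proved, this can happen for at most $C(R)$ indices $j$.

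{\bf Step 2.} By \eqref{eq:win} and \eqref{eq:gen}, every $K\in\cT_j$ has $\nu_{\cT_k}(K)\gtrsim1$. Theorem \ref{thm:loc} and Lemma \ref{lem:comp} therefore give, with sums over $k\le j<k+J$,
\[
\sum_j\eta_j^2\lesssim\sum_j\beta(N_R(\cM_j))^2+R^{-2\alpha}\sum_j\eta_j^2\le C(R)\eta_k^2+R^{-2\alpha}\sum_j\eta_j^2 .
\]
We fix $R$ so large that the last sum can be absorbed. With \eqref{eq:win} this yields $J\eta_{k+J}^2\lesssim\eta_k^2$. Now fix $J$ such that $\eta_{k+J}\le\eta_k/2$, and put $\zeta_0:=2^{1/J}$.

{\bf Step 3.} Consider a maximal run of consecutive indices with $\eta_j>\epsilon$, starting at $k$. By Step 2, its length is at most $J(1+\log_2(\eta_k/\epsilon))$, and $\eta_j\lesssim\eta_k$ throughout. If $k=0$, then $\eta_k\lesssim\|g\|$ by Lemma \ref{lem:apost}. Otherwise $\eta_{k-1}\le\epsilon$ and $H_k\le\zeta H_{k-1}$, so $\eta_k\lesssim\epsilon$ by \eqref{eq:mon}. All assertions follow.
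\end{proof}

\section{The equidistribution principle and the optimality}

Keeping one small element in a graded mesh forces a whole cone of elements around it. The next lemma counts the elements forced by significant indicators in places where a competing mesh is much coarser.

\begin{lemma}\label{lem:cone}
Let $a_0>0$. There is $\lambda_0\ge1$ with the following property. Let $\cT,\cT_*\in\bT$, $t>0$, $a\ge a_0$ and $\lambda\ge\lambda_0$, and put $\Phi_K:=ah_K+L\dist(\cdot,K)$. Then
\[
\sum_{K\in\cT,\ \eta_\cT(K)\ge t}\ \int_{\{\lambda\Phi_K<h_{\cT_*}\}}\Phi_K^{-d}\,dx\lesssim(\lambda a)^{-\alpha}\,\frac{\eta(\cT)^2+\eta(\cT_*)^2}{t^2}.
\]
The constant and $\lambda_0$ may depend on $a_0$ and $L$.
\end{lemma}
\begin{proof}
Fix $K$ and put $\nu:=\nu_{\cT_*}(K)$. By \eqref{eq:lip}, there is $C_1$ with
\[
h_{\cT_*}\le C_1\big(\nu h_K+h_K+\dist(\cdot,K)\big).
\]
Let $\lambda_0:=\max\{1,2C_1/a_0,2C_1/L\}$. Then $\lambda\Phi_K(x)<h_{\cT_*}(x)$ implies $\lambda\Phi_K(x)\le2C_1\nu h_K$. So $K$ contributes only if $\nu\ge\lambda a/(2C_1)\ge1$, and only points with $\dist(x,K)\le\nu h_K$ contribute. The integral is then $\lesssim1+\log\nu$.

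By \eqref{eq:conc}, the number of elements with $\eta_\cT(K)\ge t$ and $2^i\le\nu_{\cT_*}(K)<2^{i+1}$ is
\[
\lesssim2^{-2\alpha i}t^{-2}\big(\eta(\cT)^2+\eta(\cT_*)^2\big).
\]
Finally, the sum of $(1+i)2^{-2\alpha i}$ over all $i\ge0$ with $2^{i+1}>\lambda a/(2C_1)$ is $\lesssim(\lambda a)^{-\alpha}$.
\end{proof}

We use the lemma as follows. Let $U$ be the minimum of $1$ and finitely many positive functions $\Phi$, and let $\lambda\ge1$. Since $h_{\cT_*}\le1$, we have $U^{-d}\le\lambda^dh_{\cT_*}^{-d}$ unless some $\Phi$ with $\lambda\Phi<h_{\cT_*}$ attains the minimum. Hence
\begin{equation}\label{eq:count}
\int_\Om U^{-d}\,dx\le\lambda^d\,\#\cT_*+\sum_\Phi\int_{\{\lambda\Phi<h_{\cT_*}\}}\Phi^{-d}\,dx .
\end{equation}

\begin{theorem}[Equidistribution principle]\label{thm:equi}
For every $A\ge1$ there is $C(A)$ with the following property. Let $\cT\in\bT$ have $n$ elements, let $\eta(\cT)>0$, and suppose that
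\begin{equation}\label{eq:equi}
\max_{K\in\cT}\eta_\cT(K)^2\le A\,\eta(\cT)^2/n .
\end{equation}
Then
\begin{equation}\label{eq:best}
\#\cT\le C(A)\,\#\cT_*\quad\text{for every }\cT_*\in\bT\text{ with }\fE(\cT_*)\le A\,\fE(\cT).
\end{equation}
The same conclusion holds under the weaker condition
\begin{equation}\label{eq:weak}
\int_\Om U^{-d}\,dx\ge\frac n{2A},\qquad U:=\min\Big\{1,\ \min_{K\in\cB}\big(h_K+L\dist(\cdot,K)\big)\Big\},
\end{equation}
where $\cB:=\{K\in\cT:\eta_\cT(K)^2\ge\eta(\cT)^2/(2An)\}$. In this case $C(A)$ also depends on $L$.
\end{theorem}

Condition \eqref{eq:weak} allows most indicators to be tiny, provided that their elements are forced by the grading. This is the typical situation in strongly graded meshes.

\begin{proof}
The elements outside $\cB$ carry at most half of $\eta(\cT)^2$. So \eqref{eq:equi} implies $\#\cB\ge n/(2A)$. Since $U\le h_K$ on each $K\in\cB$, this gives \eqref{eq:weak} for every $L$, in particular for $L=1$.

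Now assume \eqref{eq:weak}. By Lemma \ref{lem:apost}, $\eta(\cT_*)\lesssim A\eta(\cT)$. We apply \eqref{eq:count} and Lemma \ref{lem:cone} with $a=1$ and $t^2=\eta(\cT)^2/(2An)$. This gives
\[
\frac n{2A}\le\lambda^d\,\#\cT_*+CA^3\lambda^{-\alpha}n\qquad\text{for all }\lambda\ge\lambda_0 .
\]
Choose $\lambda$ so large that the last term is at most $n/(4A)$.
\end{proof}

We turn to Algorithm \ref{alg}. Elements that were created by mistake, or that were present in the initial mesh, are removed by the coarsening. The proof shows that new mistakes do not make up for this.

\begin{theorem}[Optimality]\label{thm:opt}
Let $\zeta'\le\zeta_0$, and put
\[
\Theta:=1+\log(1+\|g\|/\epsilon)+\log(1/\min H_0).
\]
There is an index $k_*\lesssim\Theta$ such that, for all $k\ge k_*$ and $A\ge1$,
\[
\fE(\cT_k)\lesssim\epsilon\qquad\text{and}\qquad\#\cT_k\le C(A)\inf\{\#\cT_*:\cT_*\in\bT,\ \fE(\cT_*)\le A\epsilon\}.
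\]
\end{theorem}
\begin{proof}
Let $k_1\lesssim\Theta$ and $J'$ be as in Theorem \ref{thm:conv}. The error bound holds for $k\ge k_1$ by Lemma \ref{lem:apost}. Put $\Gamma_{j,k}:=\prod_{i=j}^{k-1}\zeta_i$. All factors are at least one, and any $J'$ consecutive factors with $i\ge k_1$ include $\zeta$. Hence
\begin{equation}\label{eq:growth}
\Gamma_{j,k}\gtrsim\zeta^{(k-j)/J'}\qquad\text{for }k_1\le j\le k .
\end{equation}

{\bf Step 1.} We bound $H_k$ from below. Let
\[
\cB_j:=\{K\in\cT_j:\eta_j(K)\ge\zeta^{-1/\gamma}t_j\},\qquad a_0:=(\Lambda C_{\rm gen})^{-1}.
\]
If $K\in\cT_j\setminus\cB_j$, then $f_K=\zeta_j$. If $K\in\cB_j$, then $f_KH_j\ge a_0h_K$ on $K$. For $k\ge k_1$, define the size function
\[
U_k:=\min\Big\{1,\ \Gamma_{k_1,k}\min H_{k_1},\ \min_{k_1\le j<k}\ \min_{K\in\cB_j}\big(a_0\Gamma_{j+1,k}h_K+L\dist(\cdot,K)\big)\Big\}.
\]
We claim that $U_k\le H_k$. This is clear for $k=k_1$. If it holds for $k$, then $U_{k+1}\le\zeta_kU_k\le\zeta_kH_k$ everywhere, and $U_{k+1}\le a_0h_K$ on each $K\in\cB_k$. So $U_{k+1}\le f_KH_k$ on every $K\in\cT_k$. The maximality of $H_{k+1}$ proves the claim.

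By \eqref{eq:step}, $\min H_j\ge\Lambda^{-j}\min H_0$. In view of \eqref{eq:growth}, there is an index $k_2$ with $k_1\le k_2\lesssim\Theta$ such that $\Gamma_{k_1,k}\min H_{k_1}\ge1$ for all $k\ge k_2$. Moreover, $n_j\le\bar n:=e^{C\Theta}$ for $j\le k_2$.

{\bf Step 2.} Let $\fE(\cT_*)\le A\epsilon$ and $k\ge k_2$. By \eqref{eq:gen} and Step 1, $n_k\lesssim\int_\Om U_k^{-d}\,dx$. We apply \eqref{eq:count}, and Lemma \ref{lem:cone} on each $\cT_j$ with $a=a_0\Gamma_{j+1,k}$ and $t=\zeta^{-1/\gamma}t_j$. Since $\eta_j\lesssim\epsilon$, we have
\[
t^{-2}\big(\eta_j^2+\eta(\cT_*)^2\big)\lesssim A^2n_j .
\]
With $\rho:=\zeta^{-\alpha/(2J')}<1$, it follows from \eqref{eq:growth} that
\[
n_k\le C_2\lambda^d\,\#\cT_*+C_2A^2\lambda^{-\alpha}\sum_{j=k_1}^{k-1}\rho^{2(k-j)}n_j .
\]
Choose $\lambda\ge\lambda_0$ such that $C_2A^2\lambda^{-\alpha}\sum_{i\ge1}\rho^i\le1/2$. Induction gives
\[
n_k\le2C_2\lambda^d\,\#\cT_*+\bar n\,\rho^{k-k_2}\qquad\text{for all }k\ge k_1,
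\]
the cases $k\le k_2$ being trivial. The last term is at most one once $k-k_2\ge\log\bar n/|\log\rho|$. This determines $k_*\lesssim\Theta$.
\end{proof}

\begin{remark}
Theorem \ref{thm:opt} is a statement about each individual $g$, and it involves no approximation class. It implies every algebraic rate that can be attained on shape-regular meshes. The bound on $\#\cT_k$ does not contain $\#\cT_0$. By Theorem \ref{thm:conv}, one of the indices $k_*,\dots,k_*+J'$ also satisfies $\eta_k\le\epsilon$.
\end{remark}

\appendix
\section{The Taylor--Hood elements}

Let $d\in\{2,3\}$ and $m\ge2$. Let $V_\cT\subset H^1_0(\Om)^d$ and $Q_\cT\subset L^2_0(\Om)$ consist of the continuous piecewise polynomials of degrees $m$ and $m-1$. We restrict $\bT$ to the meshes in which every element has a vertex in the interior of $\Om$. One barycentric subdivision achieves this, and Freudenthal subdivision preserves it. On this class the pair is uniformly inf-sup stable \cite{Bo}.

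With $\osc_K:=h_K\min_{P\in\bP_{m-2}^d}\|g-P\|_{\omega_K}$, we now define
\begin{align*}
\eta_\cT(K)^2&:=h_K^2\|g+\Delta u_\cT+\na p_\cT\|_K^2+\|\dv u_\cT\|_K^2\\
&\qquad+\sum_{F\subset\partial K,\ F\not\subset\partial\Om}h_K\|[\partial_nu_\cT]\|_F^2+\osc_K^2,\\
\fE(\cT)^2&:=\|\na(u-u_\cT)\|^2+\|p-p_\cT\|^2+\osc(\cT)^2,\\
\beta_K&:=\min_{v\in\bP_m^d}\|\na(u-v)\|_{\omega_K}+\min_{q\in\bP_{m-1}}\|p-q\|_{\omega_K}+\osc_K .
\end{align*}
The oscillation is taken over patches so that it does not depend on whether a mesh happens to be aligned with a jump of $g$.

\begin{theorem}
With these definitions, Theorems \ref{thm:conv}, \ref{thm:equi} and \ref{thm:opt} hold for the Taylor--Hood elements. The constants depend also on $m$.
\end{theorem}
\begin{proof}
Corollary \ref{cor} and Sections 5 and 6 use the discretization only through Lemmas \ref{lem:apost} and \ref{lem:comp} and Theorem \ref{thm:loc}. Lemma \ref{lem:apost} and local efficiency are standard \cite{Ve89}. We verify the rest, beginning with Lemma \ref{lem:unif}.

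Write $x=(u,p)$, $x_\cT=(u_\cT,p_\cT)$ and $\cD x=(\na u,p)$. Let $\Pi$ project onto the piecewise polynomials of degree $m-1$. We use the following consequence of scaling. If a piecewise polynomial $w$ of bounded degree is orthogonal to all hat functions, then
\begin{equation}\label{eq:hat}
\|w\|_K\lesssim\min_{c\in\R}\|w-c\|_{\omega_K}.
\end{equation}
This applies to $w=\dv u_\cT$.

{\bf Step 1 (Lemma \ref{lem:unif}).} The oscillation decays like $2^{-j}$. Let $\tilde\eta$ be the estimator without oscillation and with $h_K\|\na\dv u_\cT\|_K$ in place of $\|\dv u_\cT\|_K$. By \eqref{eq:hat} and $[\dv u_\cT]=n_F\cdot[\partial_nu_\cT]$, it is reliable and $\tilde\eta^2+\osc^2\approx\eta^2$. It satisfies \eqref{eq:red} with $\delta_j:=\|\cD(x_{j+1}-x_j)\|$. Inverse estimates, C\'ea's lemma and reliability give $\tilde\eta_l\lesssim\tilde\eta_j$ for $l\ge j$.

Feischl \cite{Fe} proved that nested, uniformly inf-sup stable Galerkin approximations satisfy
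\[
\sum_{j=i}^{i+l}\delta_j^2\lesssim(l+1)^{1-\delta}\|\cD(x-x_i)\|^2
\]
for some $\delta>0$. Hence $(l+1)\tilde\eta_{i+l}^2\lesssim\sum_{j=i}^{i+l}\tilde\eta_j^2\lesssim(l+1)^{1-\delta}\tilde\eta_i^2$. This gives geometric decay.

{\bf Step 2 (Lemma \ref{lem:comp}).} Only \eqref{eq:full} has to be replaced. Let $(v,q)$ be the difference of the polynomials that represent $x_\cT$ on two elements $K'$ and $K''$ with common face $F$. Then $v$ and $q$ vanish on $F$, and we claim that
\[
\|\na v\|_{K'}+\|q\|_{K'}\lesssim h_{K'}\|\Delta v+\na q\|_{K'}+\|\dv v\|_{K'}+h_{K'}^{1/2}\|\partial_nv\|_F .
\]
If the right-hand side vanishes, extend $(v,q)$ by zero across the hyperplane of $F$. The extension solves the homogeneous Stokes system weakly, so it is analytic and hence zero. The claim follows by equivalence of norms.

We insert the polynomial that defines $\osc_{K'}$ into the first term and use the equivalence of polynomial norms on $K'$ and $K''$. This bounds the right-hand side by $C(\eta_\cT(K')+\eta_\cT(K''))$. The polynomials that define $\osc_{K'}$ and $\osc_{K''}$ differ by at most the same amount in the norm $h_{K'}\|\cdot\|_{K'}$. The chain argument in Lemma \ref{lem:comp} now applies to the velocity, the pressure and the data.

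{\bf Step 3 (the discrete solution operator).} Let $Y:=\cD(V_\cT\times Q_\cT)$. We construct a local self-adjoint operator $W=\operatorname{diag}(W_1,W_2)$ with kernel $Y$ and with $W\gtrsim1$ on $Y^\perp$.

Let $P_0$ be the orthogonal projection onto $\na H^1_0(\Om)^d$. It is local by the proof of Lemma \ref{lem:local} with $q=0$ and the $H^{1+s}$ regularity of the Dirichlet Laplacian \cite{JK}. Put $W_1:=2-\Pi-P_0$, whose kernel is $\na V_\cT$. Veeser \cite{Ve16} proved that $\dist(\na v,\na V_\cT)\lesssim\|\na v-\Pi\na v\|$ for $v\in H^1_0(\Om)^d$. Applying this to $\na v=P_0\tau$ gives
\[
\dist(\tau,\na V_\cT)^2\lesssim\|\tau-\Pi\tau\|^2+\|\tau-P_0\tau\|^2=(W_1\tau,\tau).
\]
Define $W_2$ by the quadratic form
\[
(W_2q,q):=\|q-\Pi q\|^2+\sum_{F\not\subset\partial\Om}\diam(F)\,\|[\Pi q]\|_F^2+\Big(\int_\Om q\,dx\Big)^2 .
\]
Its kernel is $Q_\cT$, and nodal averaging gives $\dist(q,Q_\cT)^2\lesssim(W_2q,q)$. The jump term maps $q$ to a piecewise polynomial whose norm on $K$ is $\lesssim|q|_K$. It is therefore local, by Lemma \ref{lem:frac} and the argument used for $\Pi$. The last term is local because $|\int_\Om q\,dx|\lesssim\|q\|_{H^{-s}}$.

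The Stokes form is $b(x,y)=(\mathsf B\cD x,\cD y)$ with the constant symmetric matrix $\mathsf B(\tau,q):=(\tau+q\id,\operatorname{tr}\tau)$. The operator
\[
\cA:=\begin{pmatrix}\mathsf B&W\\W&0\end{pmatrix}
\]
is self-adjoint and local. By inf-sup stability, its kernel is $\{0\}\times Y$ and it is uniformly invertible on $L^2\times Y^\perp$. Let $y\in V_\cT\times Q_\cT$ solve
\begin{equation}\label{eq:dual}
b(y',y)=(\varphi,\cD y')\qquad\text{for all }y'\in V_\cT\times Q_\cT .
\end{equation}
Then $\cD y$ is the first component of the pseudoinverse of $\cA$ applied to $(\varphi,0)$. So the conclusions of Lemma \ref{lem:decay} hold with $\cD y$ in place of $\cS\varphi$.

{\bf Step 4 (Theorem \ref{thm:loc}).} We may assume that $R$ is large. Let $x_I=(u_I,p_I)$ consist of Scott--Zhang interpolants \cite{SZ}, with element-based functionals for the pressure. Then
\[
h_K^{-1}\|u-u_I\|_K+\|\cD(x-x_I)\|_K\lesssim\beta_K .
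\]
For $K\in\cM$, let $a_K$ be the restriction of $\cD(x_\cT-x_I)$ to $\omega_K$ minus its mean. Local efficiency for $x_I$, inverse estimates for $x_\cT-x_I$ and \eqref{eq:hat} give $\eta_\cT(\cM)\lesssim\beta(N_R(\cM))+|a|$.

Here $\varphi=\sum_{K\in\cM}O_K^*a_K=\sum_{K\in\cM}a_K$, and $\varphi$ has mean zero. Hence the solution $y=(z,q)$ of \eqref{eq:dual} satisfies that equation also for constant pressures. By Galerkin orthogonality,
\[
|a|^2=b(x_\cT-x_I,y)=b(x-x_I,y)=(\na(u-u_I),\na z+q\id)+(p-p_I,\dv z).
\]
Elementwise integration by parts and inverse estimates bound the first term by $C\sum_K\beta_K|\cD y|_K$. The difference of $\dv z$ and the pressure component of $\varphi$ is orthogonal to all hat functions. So \eqref{eq:hat} gives $\|\dv z\|_K\lesssim|\cD y|_K+\|\varphi\|_{\omega_K}$, and the last term vanishes unless $K\in N_R(\cM)$. Step 3 now yields $|a|\lesssim\beta(N_R(\cM))+R^{-\alpha}\beta(\cT)$.
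\end{proof}

\end{document}
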